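\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Irr}{Irr}

\title[A short proof of Snyder's theorem]
{A short proof of Snyder's theorem on characters of large degree,
and of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of order $d(d+e)$ with an irreducible character
of degree $d$. Snyder's theorem describes $G$ when $e\le1$ and gives
$|G|\le((2e)!)^2$ when $e>1$. We give a short, self-contained proof.
One further counting argument gives the sharp bound $|G|\le e^4-e^3$ of
Hung, Lewis and Schaeffer Fry, whose proof used the classification of
finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

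Let $G$ be a finite group of order $n$ and let $\chi$ be an irreducible
complex character of $G$ of degree $d$. Since $d\mid n$ and $d^2\le n$,
we have $n=d(d+e)$ for an integer $e\ge0$.

\begin{theorem}[Snyder \cite{Sn}]\label{A}
\leavevmode
\begin{enumerate}
\item If $e=0$, then $G$ is trivial.
\item If $e=1$, then $G$ has order $2$ or is a doubly transitive
Frobenius group.
\item If $e>1$, then $n\le((2e)!)^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hung, Lewis and Schaeffer Fry \cite{HLS}]\label{B}
If $e>1$, then $n\le e^4-e^3$.
\end{theorem}

Theorem~\ref{A}(2) is originally due to Berkovich \cite{Be}. The bound in
Theorem~\ref{B} is attained whenever $e$ is a prime power \cite{Is}.

\subsection*{Previous proofs}
Snyder reduces Theorem~\ref{A} to the \emph{Gagola case}, in which $\chi$
vanishes on all but two conjugacy classes. These two classes form an
elementary abelian normal $p$-subgroup $N$. To reach the factorial bound
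he quotes a theorem of Gagola \cite[Theorem 6.2]{Ga}, which yields
$|N|<e^2$, and which for $p=2$ was proved using the classification of
finite simple groups.

Isaacs \cite{Is} proved $n=O(e^6)$, also using the classification. He gave
an elementary proof of $|N|<e^2$ \cite[Theorem 5.1]{Is}, which Sambale
\cite{Sa} describes as ``elementary (but long)''. Durfee and Jensen
\cite{DJ} showed that $d\ge e^2$ forces the Gagola case, and obtained
$n\le e^6-e^4$ without the classification. Their reduction followed by
Isaacs's theorem is the simplest previous route to Theorem~\ref{A}(3) that
I know. (My descriptions of \cite{DJ,Is} follow the accounts in
\cite{HLS,Le,Sa}.)

Lewis \cite{Le} proved $|N|\le e$ in the Gagola case. His proof uses
Zsigmondy primes, a detailed study of Suzuki $2$-groups, and results of
Gagola that rest on the classification. It gives $n<e^4+e^3$ in general,
and Theorem~\ref{B} for groups with a nontrivial abelian normal subgroup.
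The remaining groups were treated in \cite{HLS} by a case analysis of the
finite simple groups.

\subsection*{What is new}
The two theorems are known; the contribution is the proofs.
Section~\ref{secA} proves all of Theorem~\ref{A}, using only basic
character theory and, for $e=1$, the abelian case of the
Schur--Zassenhaus theorem. Section~\ref{secB}, which is not needed for
Theorem~\ref{A}, proves Theorem~\ref{B}. There are three simplifications.
\begin{itemize}
\item The Gagola--Isaacs theorem is not needed for Theorem~\ref{A}. One
paragraph about the fixed points of a single element on $N$ replaces it,
for all primes at once.
\item The Cauchy--Schwarz inequality and an integrality observation give
the Durfee--Jensen reduction for every group as soon as $d\ge e^2-e$
(Lemma~\ref{dichotomy}). This also covers $e=1$, and it makes the analysis
of simple groups in \cite{HLS} unnecessary for Theorem~\ref{B}.
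\item Lewis's inequality $|N|\le e$ follows from counting square roots
modulo $|N|^2$.
\end{itemize}
To my knowledge, this is the first proof of Theorem~\ref{B} that does not
use the classification. No result from the papers discussed above is
assumed.

The reduction to the Gagola case is Snyder's strategy, and carrying it out
through products of characters is the idea of Durfee and Jensen.
Lemma~\ref{structure} collects known facts from \cite{Ga,Sn,DJ}, which we
reprove.

\section{Proof of Theorem \ref{A}}\label{secA}

If $e=0$, then $\chi$ is the only irreducible character, so $G$ is
trivial. If $d=1$, then $n=e+1$ and both theorems are clear.
\emph{From now on assume $d>1$ and $e\ge1$.}

Write $[\ ,\ ]$ for the inner product of class functions and $\rho$ for
the regular character. Put
\[
X=\Irr(G)\setminus\{\chi\},\qquad
\psi=\rho-d\chi=\sum_{\theta\in X}\theta(1)\theta .
\]
Then $1_G\in X$, we have $\psi(g)=-d\chi(g)$ for $g\ne1$, and
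\[
\psi(1)=[\psi,\psi]=\sum_{\theta\in X}\theta(1)^2=de .
\]

\begin{lemma}\label{dichotomy}
Either $d<e^2-e$, or $\theta\chi=\theta(1)\chi$ for all $\theta\in X$.
\end{lemma}

\begin{proof}
For $\theta\in X$ let $a_\theta=\theta(1)-[\theta\chi,\chi]$. Comparing
degrees shows that $a_\theta$ is a nonnegative integer, and that it is
zero exactly when $\theta\chi=\theta(1)\chi$. Suppose the $a_\theta$ are
not all zero.

The class function $f=\theta(1)-\theta$ vanishes at $1$, and $\psi=-d\chi$
elsewhere. Hence
\[
d^2a_\theta=d^2[f\chi,\chi]=[f\psi,\psi]
=\theta(1)de-[\theta\psi,\psi]<\theta(1)de ,
\]
because $\theta$ is a constituent of both $\theta\psi$ and $\psi$. Thus
$a_\theta<\theta(1)e/d$. Next, $\psi\chi=d(\rho-\chi^2)$ is $d$ times a
virtual character, so
\[
\sum_{\theta\in X}a_\theta\theta(1)=de-[\psi\chi,\chi]=dt
\]
for some integer $t\ge1$. Therefore the integer $\sum a_\theta^2$ is less
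than $(e/d)\,dt=et$. Since $a_{1_G}=0$, the Cauchy--Schwarz inequality on
$X\setminus\{1_G\}$ gives
\[
(dt)^2\le(et-1)(de-1),\qquad\text{so}\qquad d<\frac{e(et-1)}{t^2}.
\]
If $t=1$, this says $d<e^2-e$. If $t\ge2$, it gives $d<e^2/2$. Then
$e\ge2$, so again $d<e^2-e$.
\end{proof}

\begin{lemma}\label{structure}
Suppose $\theta\chi=\theta(1)\chi$ for all $\theta\in X$. Let
$N=\bigcap_{\theta\in X}\ker\theta$ and $q=|N|$.
\begin{enumerate}
\item[(a)] $\chi$ equals $-e$ on $N\setminus\{1\}$ and $0$ outside $N$.
Also $d=e(q-1)$ and $n=e^2q(q-1)$.
\item[(b)] $N\setminus\{1\}$ is a conjugacy class of $G$, and every class
outside $N$ is a union of cosets of $N$.
\item[(c)] $N$ is an elementary abelian $p$-group for some prime $p$. For
$1\ne x\in N$, the centralizer $C_G(x)$ is a $p$-group of order $e^2q$.
In particular, $e$ is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g\notin N$, then $\theta(g)\ne\theta(1)$ for some $\theta\in X$,
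so $\chi(g)=0$. If $1\ne x\in N$, then $-d\chi(x)=\psi(x)=de$. Now
$[\chi,1_G]=0$ gives $d=e(q-1)$. So $q>1$ and $d+e=eq$.

(b) Every irreducible character is constant on $N\setminus\{1\}$ and on
each coset $gN\ne N$, and irreducible characters separate conjugacy
classes.

(c) By (b), the nonidentity elements of $N$ all have the same order, which
must be a prime $p$. So $Z(N)\ne1$, and then $Z(N)=N$ by (b). Also
$|C_G(x)|=n/(q-1)=e^2q$. If $g\in C_G(x)$ had prime order $\ell\ne p$,
then by (b) it would be conjugate to $gx$, which has order $\ell p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $e=1$. Then $d<e^2-e$ is impossible, so Lemma~\ref{structure} applies.
It gives $|G:N|=q-1=d$, and $C_G(x)=N$ for $1\ne x\in N$. An abelian
normal subgroup whose order is prime to its index has a complement
(Schur--Zassenhaus \cite[Chapter 3]{FGT}), so $G=N\rtimes H$ with
$|H|=q-1>1$. The group $H$ acts freely, hence transitively, on
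$N\setminus\{1\}$. Thus $G$ is a doubly transitive Frobenius group.

Let $e>1$. Since $n<(d+e)^2$ and
$e^{e+1}\le e(e+1)\cdots(2e)\le(2e)!$, it suffices to show
$d+e\le e^{e+1}$. This is clear if $d<e^2-e$. Otherwise
Lemma~\ref{structure} applies, $d+e=eq$, and we must show $q\le e^e$.

As $p$ divides $|G:N|$, we can choose $g\notin N$ with $g^p\in N$. By (b),
the size of the class of $g$ is divisible by $q$, so $|C_G(g)|$ divides
$e^2(q-1)$. The $p$-subgroup $\langle g\rangle C_N(g)$ of $C_G(g)$
therefore has order at most $e^2$, and so $|C_N(g)|\le e^2/p$. On the
$\mathbb F_p$-space $N$, conjugation by $g$ is a linear map $\gamma$ with
$(\gamma-1)^p=\gamma^p-1=0$. Hence $\dim N\le p\dim\ker(\gamma-1)$, and
\[
q\le|C_N(g)|^p\le(e^2/p)^p\le e^e .
\]
The last step is an equality if $e=p$, and follows from $2p\le e$
otherwise.
\end{proof}

\section{The sharp bound}\label{secB}

We use two more textbook results.
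\begin{itemize}
\item \emph{Frobenius--Schur} \cite[Chapter 4]{CT}. If $\chi\in\Irr(G)$ is
real-valued, then $\sum_{g\in G}\chi(g^2)=\pm|G|$.
\item \emph{Baer} \cite[Theorem 2.12]{FGT}. If $g\in G$ and
$\langle g,g^h\rangle$ is a $2$-group for every $h\in G$, then $g$ lies in
a normal $2$-subgroup of $G$. Here $g^h=h^{-1}gh$.
\end{itemize}

Let $e>1$. If $d<e^2-e$, then $n<e^4-e^3$. By Lemma~\ref{dichotomy} we may
therefore assume the hypothesis and notation of Lemma~\ref{structure},
whose parts we cite as (a), (b), (c). Since $n=e^2q(q-1)$, it suffices to
prove that $q$ divides $e$. Put
\[
M=C_G(N),\qquad T=\{g\in G: x^g=x^{-1}\text{ for all }x\in N\}.
\]
By (c), $M$ is a $p$-group containing $N$. The set $T$ is closed under
conjugation, and it is either empty or a coset of $M$. We will use the
identity $(gx)^2=g^2x^gx$ several times.

The case $p=2$ of the next lemma is in \cite{Le}, where the idea is
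credited to \cite{Is}.

\begin{lemma}\label{invert}
If $g\notin N$ and $g^2\in N$, then $g\in T$.
\end{lemma}

\begin{proof}
By (b), all elements of $gN$ have the same order. So if $g^2=1$, then
$x^gx=(gx)^2=1$ for all $x\in N$, as required.

Suppose $g^2\ne1$. Then $g$ has even order and lies in the $p$-group
$C_G(g^2)$, so $p=2$. The endomorphism $x\mapsto x^gx$ of $N$ has kernel
$C=C_N(g)$, and its image lies in $C$. The image omits $g^2\in C$, since
$x^gx=g^2$ would give $(gx)^2=1$. Hence $q<|C|^2$, and so $C\cap C^h\ne1$
for every $h\in G$. Thus $\langle g,g^h\rangle$ centralizes a nonidentity
element of $N$, and is a $2$-group by (c). By Baer's theorem, $g$ lies in
every Sylow $2$-subgroup of $G$. By (a) and (c), these include $C_G(x)$
for each $1\ne x\in N$. So $g\in M$, and $M=T$ because $p=2$.
\end{proof}

The count below is modelled on the one behind Nyberg's bound for perfect
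nonlinear maps \cite{Ny}.

\begin{proof}[Proof of Theorem \ref{B}]
For $y\in G$, let $r(y)$ be the number of $g\in T$ with $g^2=y$. This is a
class function. Its values are divisible by $q$, because $T$ is a union of
cosets of $N$ and squaring is constant on each of them. Fix $1\ne z\in N$.

By (a), $\chi$ is real-valued, so $\sum_{g\in G}\chi(g^2)=\pm n$. By (a)
and Lemma~\ref{invert}, the terms with $g\notin T\cup N$ vanish. If $p=2$,
then $N\subseteq T$. If $p$ is odd, then $N$ is disjoint from $T$ and
squaring permutes $N$, so $N$ contributes $\sum_{x\in N}\chi(x)=0$. In
both cases,
\[
\pm n=\sum_{g\in T}\chi(g^2)=d\,r(1)-e(q-1)\,r(z)
=d\bigl(r(1)-r(z)\bigr).
\]
Hence
\begin{equation}\label{difference}
r(1)-r(z)=\pm eq .
\end{equation}
In particular $T$ is nonempty, so $|M|=|T|=\sum_{y\in G}r(y)$. By (b),
each coset $yN\ne N$ contributes $q\,r(y)$ to this sum, which is a
multiple of $q^2$. Therefore
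\begin{equation}\label{congruence}
|M|\equiv r(1)+(q-1)r(z)\equiv r(1)-r(z)=\pm eq\pmod{q^2}.
\end{equation}

The numbers $|M|$, $e$ and $q$ are powers of $p$. So if $|M|\ne eq$, then
\eqref{congruence} forces $q^2$ to divide both $|M|$ and $eq$, and hence
$q\mid e$.

Suppose instead that $|M|=eq$. Then $|T|=eq$, and \eqref{difference} shows
that all elements of $T$ have the same square. Fix $g\in T$. For every
$m\in M$ we have $(gm)^2=g^2$, that is, $m^g=m^{-1}$. Inversion is thus an
automorphism of $M$, so $M$ is abelian. Since $e>1$, there is an element
$m\in M\setminus N$. The size of its class in $G$ is a multiple of $q$ by
(b), and it divides $|G:M|=e(q-1)$. So again $q\mid e$.

In both cases $q\le e$, and $n=e^2q(q-1)\le e^4-e^3$.
\end{proof}

\end{document}
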